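\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Brakke regularity with a contact angle]{Brakke's regularity theorem for mean curvature flow with a contact angle at the boundary}
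\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove, in every dimension, that a Brakke flow with prescribed contact angle which is weakly close to a capillary half-plane is smooth up to the boundary and satisfies Young's law. For droplets it follows that the singular contact points of density less than one have parabolic dimension at most $n-1$. The proof treats the interface and the wetted region as two independent varifolds, following an idea of De Masi and De Philippis.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
A droplet in a container $\Omega\subset\R^{n+1}$ has energy
\[
\Hn(\Sigma)+\int_A\beta\,d\Hn ,
\]
where $\Sigma\subset\Omega$ is its free surface and $A\subset\de\Omega$ is the wetted region. The gradient flow of this energy moves $\Sigma$ by mean curvature and imposes \emph{Young's law} $\nu\cdot N=\beta$ on the contact line $\de\Sigma$. Here $\nu$ and $N$ are the outer unit normals of the droplet and of the container. Since singularities may form, weak solutions have been studied by minimizing movements \cite{BK,EJ}, by phase fields \cite{MTTW} and by elliptic regularization. With the last method Tashiro \cite{Tas} constructed Brakke flows with an arbitrary constant contact angle.

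The basic question about such a flow is whether the contact line is a smooth moving submanifold along which Young's law holds. In the interior, regularity is provided by Brakke's theorem \cite{Bra,KasT,Ton,DGS}. Regularity theorems are also available for a fixed boundary \cite{Whi21,Gas}, for the right angle, where the flow can be reflected \cite{Ede}, and near triple junctions \cite{ST}. For other angles, the results known to us concern a single varifold and not a flow. They are the Allard-type theorems of De Masi, Edelen, Gasparetto and Li \cite{DEGL} and of Wang \cite{Wan}. They cannot be applied to the time slices of a Brakke flow, whose mean curvature is only square integrable.

In this paper we prove the parabolic theorem. A \emph{capillary Brakke flow} (Definition \ref{def:flow}) consists of integral varifolds $V_t$ and of the varifolds $W_t$ of wetted sets $A_t\subset\de\Omega$, such that $\mu_t=\|V_t\|+\beta\|W_t\|$ satisfies Brakke's inequality. The wall $\de\Omega$ and the function $\beta\colon\de\Omega\to(0,1)$ are smooth. We write
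\[
P_\theta=\{(x',\varrho\cos\theta,\varrho\sin\theta):x'\in\R^{n-1},\ \varrho\ge0\},
\]
and $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm:main}
Given $n\ge1$, $\theta\in(0,\pi/2)$, $\alpha,\eta\in(0,1)$ and $\Lambda>0$, there is $\e>0$ with the following property. Suppose that $\Omega=\{x_{n+1}>\psi(x_1,\dots,x_n)\}$ in $B_1$ and that $\|\psi\|_{C^4}+\|\beta-\cos\theta\|_{C^2}\le\e$. Let $\mu$ be a capillary Brakke flow in $B_1\times(-2,2)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\mu_t(B_1)\le\Lambda$ for every $t$, and $\mu_{-1}(B_1)\le(1-\eta)\omega_n$;
\item $\mu_1(B_{1/2}\cap\{x_{n+1}>\eta\})\ge\eta$;
\item $\int_{-2}^2\int_{\Omega\cap B_1}\dist(x,P_\theta)^2\,d\mu_t\,dt\le\e$.
\end{enumerate}
Then for $|t|<1/2$ we have $\mu_t=\Hn\res\Sigma_t+\beta\Hn\res A_t$ in $B_{1/2}$, where $\Sigma_t$ is a mean curvature flow which is smooth up to its boundary $\de\Sigma_t\subset\de\Omega$, the set $A_t$ is the part of the wall on one side of $\de\Sigma_t$, and
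\[
\nu\cdot N=\beta\qquad\text{on }\de\Sigma_t .
\]
In the coordinates \eqref{eq:coord}, the flow is the graph of a function whose parabolic $C^{2,\alpha}$ norm is at most $\eta$.
\end{theorem}

As in Brakke's theorem, (i) excludes a second sheet and (ii) excludes sudden vanishing. We assume no topological relation between $V_t$ and $W_t$, and no regularity of $A_t$.

To state the second result, we call \emph{contact points} the points of $\de\Omega\times\R$ in the space-time support of $\mu_t\res\Omega$. A contact point is \emph{regular} if, in a space-time neighborhood of it, the flow is a smooth solution as in Theorem \ref{thm:main}. We say that $\mu$ is a \emph{droplet flow} if for a.e.\ $t$ there is a set $E_t$ of locally finite perimeter such that, up to $\Hn$-null sets, the multiplicity of $V_t+W_t$ is odd exactly on $\de^*E_t$. The Gaussian density $\Theta$ of $\mu$, defined in Section \ref{sec:flows}, equals $(1+\beta)/2<1$ at regular contact points.

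\begin{theorem}\label{thm:partial}
Let $\mu$ be a droplet flow and let $\mathcal C$ be the set of its contact points with $\Theta<1$. The regular points are relatively open and dense in $\mathcal C$. The other points of $\mathcal C$ form a set of parabolic Hausdorff dimension at most $n-1$.
\end{theorem}

The regular contact set has parabolic dimension $n+1$. For $n\le2$ the theorem shows that, at almost every time, $\mathcal C$ contains no singular point.

\subsection{Outline of the proof and plan of the paper}
In their min-max construction, De Masi and De Philippis \cite{DD} decouple the capillarity functional, building on \cite{KagT}. The interface and the wetted region become independent varifolds, and only their weighted sum is asked to be a varifold with free boundary. For flows, the same device gives a Gaussian monotonicity formula and a class of objects which is closed under blow-up (Section \ref{sec:flows}). To prove regularity one has to recover the coupling, and there are two obstacles.

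The first is that $V_t$ could collapse onto the wall in a blow-up, and so change the wetting coefficient. In \cite{DEGL} the varifold $V$ is controlled, below density one, through an estimate for its own first variation. In a flow, the mass of $V_t$ alone also changes through the motion of the contact line, on which we have no bound. In Section \ref{sec:collapse} we use instead that the projection of the \emph{sum} onto the wall converges strongly to a constant smaller than one. This leaves no room for an integral sheet.

The second is that $V_t$ could meet the wall orthogonally at points where $W_t$ has no boundary. Such points have density $1/2$, so upper density bounds do not exclude them. In Section \ref{sec:wedge} we classify the tangent flows at points where the contact set can be touched from one side. In Section \ref{sec:full} we show that a barrier never touches a flat flow at an orthogonal point.

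It follows that the support of $V_t$ obeys Young's law in a viscosity sense. We conclude in Section \ref{sec:reg} by an improvement of flatness in the manner of Savin \cite{Sav} and De Silva \cite{DeS}. Viscosity methods were applied to Brakke flows in \cite{Gas,DGS} and to capillary varifolds in \cite{DEGL}. Theorem \ref{thm:partial} is proved in Section \ref{sec:sing} by the stratification argument of Almgren and White \cite{Whi97}.

We end with two comments on the hypotheses. The sign of $\beta$ is a normalization, since exchanging the wet and dry regions turns $\beta$ into $-\beta$; thus all angles other than $\pi/2$ are covered. The condition $\Theta<1$ plays the role of unit density in Brakke's theorem. At density one, two sheets can reach the same contact line at any common angle, and we make no claim there.

\section{Notations and interior theory}

\subsection{Basic notations}
We write $x=(x',x_n,x_{n+1})$ and $\R^{n+1}_+=\{x_{n+1}>0\}$. The \emph{edge} is $\{x_n=x_{n+1}=0\}$, and $\Gamma^\pm=\{x_{n+1}=0,\ \pm x_n>0\}$. For $a=\cos\theta$, the \emph{Young cone} is the measure
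\[
Y_a=\Hn\res P_\theta+a\,\Hn\res\Gamma^- .
\]
For $q=(y,s)$ we set $Q^-_r(q)=\overline B_r(y)\times[s-r^2,s]$ and
\[
\rho_q(x,t)=(4\pi\tau)^{-n/2}e^{-|x-y|^2/4\tau},\qquad \tau=s-t>0 .
\]
The \emph{rescaling} of $\mu$ by $r$ about $q$ is the flow $E\mapsto r^{-n}\mu_{s+r^2t}(y+rE)$. Parabolic dimension refers to the distance $\max\{|x-y|,|t-s|^{1/2}\}$.

We identify a rectifiable measure with its varifold. Its tangent plane is denoted by $S$, the orthogonal projection onto $S$ by $\Pi_S$, and $v^\perp=v-\Pi_Sv$.

\subsection{Brakke flows}
We use the following facts about integral Brakke flows $\mu$ in an open set. The \emph{support} is that of the measure $\mu_t\,dt$.
\begin{enumerate}[label=(I\arabic*)]
\item The mean curvature $H$ is orthogonal to $S$ almost everywhere \cite{Bra}.
\item A sequence with locally bounded mass has a subsequence which converges at every time to an integral Brakke flow. The varifolds and the measures $H\mu_t$ converge as measures in space-time \cite{Ilm}.
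\item The Gaussian density is upper semicontinuous under this convergence and is at least $1$ on the support. Let $f\ge0$ be $C^2$ and compactly supported in space, with $\de_tf-\dive_S\nabla f\le0$ a.e. Then $f(p)\le\int f\rho_p\,d\mu_t$ for every $p$ in the support and every earlier time $t$ \cite{Hui,KasT}.
\item If $f$ is smooth, its restriction to the support has a local maximum at $p$, and $\nabla f(p)\ne0$, then $\de_tf\ge\dive_T\nabla f$ at $p$, where $T=\nabla f(p)^\perp$ \cite{AS,DGS}.
\item If a sequence converges to a static plane of multiplicity one in an open subset of space-time, then on compact subsets the flows are eventually smooth and converge smoothly \cite{Bra,KasT,Ton}.
\end{enumerate}

\subsection{Strong constancy}
The next lemma is due to Allard \cite{All86}; see also \cite{DDG}. We recall its proof in Appendix \ref{app}.

\begin{lemma}\label{lem:const}
Let $u_j$ be positive measures on a ball $B\subset\R^n$ with $u_j\wto w\Ln$, where $w$ is a constant. Suppose that $\e_j\to0$ and
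\[
\Big|\int\dive Z\,du_j\Big|\le\e_j\|DZ\|_\infty+C\|Z\|_\infty\qquad\forall Z\in C^1_c(B;\R^n).
\]
Then $|u_j-w\Ln|(K)\to0$ for every compact $K\subset B$.
\end{lemma}

\section{Contact angle condition for Brakke flows}\label{sec:flows}

A vector field is \emph{tangential} if it is tangent to $\de\Omega$ along $\de\Omega$. A function is \emph{admissible} if it is non-negative, $C^2$, compactly supported in space, and has tangential gradient. The following definition is modelled on \cite{DD,Tas}.

\begin{definition}\label{def:flow}
Let $U\subset\R^{n+1}$ be open and let $I$ be an open interval. A \emph{capillary Brakke flow} in $U\times I$ is a family of Radon measures $\mu_t$ on $U$, supported in $\overline\Omega$ and locally uniformly bounded, with the following properties.
\begin{enumerate}
\item For a.e.\ $t$ we have $\mu_t=\|V_t\|+\beta\|W_t\|$, where $V_t$ is an integral $n$-varifold and $\|W_t\|=\Hn\res A_t$ for a Borel set $A_t\subset\de\Omega$.
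\item There is $H\in L^2_{\rm loc}(\mu_t\,dt)$, vanishing on $\de\Omega$, such that for a.e.\ $t$ and all tangential $X\in C^1_c(U;\R^{n+1})$
\[
\int\dive_SX\,dV_t+\int_{A_t}\dive_{\de\Omega}(\beta X)\,d\Hn=-\int H\cdot X\,d\mu_t .
\]
\item For all admissible $\varphi$ and all $t_1<t_2$,
\begin{equation}\label{eq:brakke}
\Big[\int\varphi\,d\mu_t\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\varphi|H|^2+H\cdot\nabla\varphi+\de_t\varphi\big)\,d\mu_t\,dt .
\end{equation}
\end{enumerate}
The \emph{track} $\M=\M(\mu)$ is the support in $U\times I$ of $(\mu_t\res\Omega)\,dt$, and $\M_t$ is its slice at time $t$.
\end{definition}

In $\Omega$ this is an integral Brakke flow. The varifold $V_t$ may charge the wall. In terms of the sum, (2) reads
\begin{equation}\label{eq:fv}
\int\big(\dive_SX+(H+b)\cdot X\big)\,d\mu_t=0,\qquad b\,\mu_t=\nabla\beta\,\Hn\res A_t,\qquad |b|\le|\nabla\beta|/\beta .
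\end{equation}

\begin{remark}
The requirement that $W_t$ have density $0$ or $1$ cannot be dropped. For $\theta'$ slightly larger than $\theta$, the half-plane $P_{\theta'}$ is balanced by $\Gamma^-$ taken with density $\cos\theta'/\cos\theta$, and it violates Young's law.
\end{remark}

Let $w$ denote the density of $\mu_t\res\de\Omega$ with respect to $\Hn$.

\begin{lemma}\label{lem:wet}
For a.e.\ $t$, on each component of $U\cap\de\Omega\setminus\M_t$ exactly one of the following holds: $w\equiv0$ (the component is \emph{dry}), $w\equiv\beta$ (it is \emph{wet}), or $w\ge1$. On an open cylinder of the wall which misses $\M$, the density $w$ is non-increasing in time.
\end{lemma}
\begin{proof}
Away from $\M_t$, \eqref{eq:fv} gives $\nabla w=\mathbf 1_{A_t}\nabla\beta$, so $w$ is continuous. Its values lie in $\{0,\beta\}\cup[1,\infty)$, which proves the first claim. The second follows from \eqref{eq:brakke} with $\varphi$ independent of time and supported away from $\M$.
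\end{proof}

\subsection{Monotonicity formula and compactness}\label{sec:mono}
The three propositions below are proved in Appendix \ref{app}. Let $d$ be the signed distance from $\de\Omega$, positive in $\Omega$, and let $\mathsf p$ be the nearest point projection onto $\de\Omega$. For a \emph{wall point} $q=(y,s)\in\de\Omega\times I$ set
\[
r_y(x)^2=|\mathsf p(x)-y|^2+d(x)^2,\qquad
G_q(t)=\int\chi(r_y)^2(4\pi\tau)^{-n/2}e^{-r_y^2/4\tau}\,d\mu_t ,
\]
where $\chi$ is a cut-off function supported in $[0,R)$ and equal to $1$ on $[0,R/2]$.

\begin{proposition}\label{prop:mono}
There are $R,C>0$ such that $e^{C\tau^{1/4}}G_q(t)+C\tau$ is non-increasing for $t\in(s-R^2,s)$. They depend only on the distance of $q$ from the boundary of $U\times I$ and on local bounds for the mass, for $|\nabla\beta|/\beta$ and for the wall in $C^4$.
\end{proposition}

Hence the density $\Theta(\mu,q)=\lim_{t\uparrow s}G_q(t)$ exists and is upper semicontinuous in $q$. Also, $\mu_t(B_r(y))\le Cr^n$ for $y\in\de\Omega$, locally uniformly.

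A sequence $\mu^j$ of capillary Brakke flows is \emph{flattening} in $U\times I$ if their domains exhaust $U\times I$, their masses are locally uniformly bounded, $\Omega_j=\{x_{n+1}>\psi_j\}$ with $\psi_j\to0$ in $C^4_{\rm loc}$, and $\beta_j\to a\in(0,1)$ in $C^2_{\rm loc}$. We write $\M_j=\M(\mu^j)$, and we identify $\de\Omega_j$ with $\R^n$ by vertical projection.

\begin{proposition}\label{prop:cpt}
A flattening sequence has a subsequence with $\mu^j_t\wto\mu_t$ for every $t$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is an integral Brakke flow in $\R^{n+1}_+$ and has locally bounded density on the wall. The varifolds converge as measures in space-time. With $H=0$ on the wall and $b=0$, the limit satisfies \eqref{eq:brakke}, \eqref{eq:fv} and Proposition \ref{prop:mono}.
\item If wall points $q_j$ converge to $q\in U\times I$, then $\limsup_j\Theta(\mu^j,q_j)\le\Theta(\mu,q)$.
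\item If in addition $r_j\to0$, the rescalings of $\mu^j$ by $r_j$ about $q_j$ are flattening in $\R^{n+1}\times\R$. Each of their limits $\tilde\mu$ satisfies
\[
\mathcal E(\tilde\mu):=\sup\Big\{\int\rho_{q'}\,d\tilde\mu_t:\ q'=(y',s')\text{ a wall point},\ t<s'\Big\}\le\Theta(\mu,q).
\]
\end{enumerate}
\end{proposition}

At this stage nothing is claimed about the values of the limit density on the wall. For admissible $\varphi$ independent of time, $\int\varphi\,d\mu_t-Ct$ is locally non-increasing. So if a flow agrees for a.e.\ $t$ in an open interval with a weakly continuous family, it agrees with it at every time of that interval.

A limit $\mu$ in $\R^{n+1}\times\R$ with $\mathcal E(\mu)<\infty$ is a \emph{shrinker about} the wall point $q=(y,s)$ if $\int\rho_q\,d\mu_t$ is constant for $t<s$. This is the case whenever $\Theta(\mu,q)\ge\mathcal E(\mu)$.

\begin{proposition}\label{prop:shr}
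If the limit $\mu$ of a flattening sequence is a shrinker about the origin, then it is invariant under rescalings about the origin for $t<0$. On compact subsets of $\{t<0\}$,
\begin{equation}\label{eq:shr}
\iint\Big|H_j+\frac{x^\perp}{2|t|}\Big|^2d\mu^j_t\,dt\to0 .
\end{equation}
\end{proposition}

A \emph{tangent flow} of a capillary Brakke flow at a wall point $q=(y,s)$ is a limit of rescalings about $q$, rotated so that $N(y)=-e_{n+1}$. These are flattening, with $a=\beta(y)$. By Proposition \ref{prop:mono}, a tangent flow is a shrinker about the origin, and its Gaussian integral about the origin and $\mathcal E$ both equal $\Theta(\mu,q)$.

\section{The interface does not collapse onto the wall}\label{sec:collapse}

\begin{proposition}\label{prop:collapse}
Let $\mu^j\to\mu$ be flattening. Suppose that points $p_j\in\M_j$ converge to a wall point $q$ with $\Theta(\mu,q)<1$. Then $(\mu_t\res\R^{n+1}_+)\,dt$ charges $Q^-_r(q)$ for every $r>0$. In particular $q\in\M(\mu)$.
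\end{proposition}

\begin{proof}
Suppose that it does not charge $Q^-_{2R}(q)$.

\step{1}{choice of a scale}
The points of $\M_j$ off the wall are dense in $\M_j$, so we may assume that $p_j$ is one of them. Let $q_j$ be its nearest wall point at the same time, and set
\[
h_j(r)=r^{-1}\sup\{d_j(x):(x,t)\in\M_j\cap Q^-_r(q_j)\}.
\]
By (I3), $h_j(R)\to0$. Choose $\e_j\to0$ such that $h_j(R)/\e_j\to0$ and $|D^2d_j|/\e_j\to0$ uniformly near $q$. We have $h_j(r)\ge1/2$ when $d_j(p_j)\le r\le2d_j(p_j)$. So there is a largest $r_j$ of the form $2^{-k}R$ with $h_j(r_j)\ge\e_j$. Since $h_j(r)\le Rh_j(R)/r$, we get $r_j\to0$.

Rescale by $r_j$ about $q_j$ and keep the same notation. For each $k\ge1$ and all large $j$,
\begin{equation}\label{eq:thin}
d_j\le2^k\e_j\quad\text{on }\M_j\cap Q^-_{2^k}(0),
\end{equation}
while $d_j(x_j)\ge\e_j$ for some $(x_j,t_j)\in\M_j\cap Q^-_1(0)$. For a.e.\ $t<0$ the new limit is supported on the wall. By \eqref{eq:fv} and Proposition \ref{prop:cpt}(c), it is the wall with a constant density $w(t)\le\Theta(\mu,q)<1$.

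\step{2}{the interface has mass bounded from below}
Let $\tau_0=1/(16n+4)$. On $\overline B_1(x_j)\times[t_j-\tau_0,t_j]$ consider
\[
g=\frac{d_j}{\e_j}-\frac12-2|x-x_j|^2+(4n+1)(t_j-t).
\]
For large $j$ we have $\de_tg-\dive_S\nabla g\le0$ for every plane $S$, and the same holds for $f=(g_+)^3$. By \eqref{eq:thin} with $k=1$, on $\M_j$ we have $g\le2$, and $g<0$ near $\de B_1(x_j)$. Also $g<0$ near the wall. Thus (I3) applies to $f$ inside $\Omega_j$. Since $f(x_j,t_j)\ge1/8$, we obtain
\begin{equation}\label{eq:lower}
\mu^j_t(\Omega_j\cap B_2)\ge c(n)>0\qquad\text{for }t_j-\tau_0\le t\le t_j-\tau_0/2 .
\end{equation}
Along a subsequence these intervals contain a fixed interval $J$.

\step{3}{the interface has vanishing mass}
Let $\Pi_0$ be the projection onto $\R^n\times\{0\}$. By varifold convergence, $|\Pi_S-\Pi_0|\to0$ in $L^2(\mu^j_t\,dt)$ on $B_8\times J$. By Fatou's lemma we can fix $t\in J$ and a subsequence such that, in $B_8$, $H_j$ is bounded in $L^2(\mu^j_t)$ and $\int|\Pi_S-\Pi_0|^2d\mu^j_t\to0$. We may also assume that the properties above which hold for a.e.\ time hold at $t$.

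Let $u_j$ be the image under $\Pi_0$ of the restriction of $\mu^j_t$ to $B^n_4\times(-1,1)$. For $Z\in C^1_c(B^n_4;\R^n)$ the field $X=(Z,\nabla\psi_j\cdot Z)$ is tangential. By \eqref{eq:thin} it can be cut off in the vertical direction away from the support. Furthermore
\[
|\dive_SX-\dive Z|\le C\big(|\Pi_S-\Pi_0|+|\nabla\psi_j|\big)|DZ|+C|Z| .
\]
So \eqref{eq:fv} gives the hypothesis of Lemma \ref{lem:const}, and $|u_j-w\Ln|(B^n_2)\to0$ with $w=w(t)$.

Let $m_j(z)$ count, with multiplicity, the points of $V^j_t\res\Omega_j$ on the segment $\{z\}\times(-1,1)$. The area formula gives $m_j\Ln\le u_j$. Since $m_j$ is integer valued,
\[
(1-w)\int_{B_2^n}m_j\le\int_{B^n_2\cap\{m_j\ge1\}}(m_j-w)\le|u_j-w\Ln|(B^n_2)\to0 .
\]
The Jacobian of $\Pi_0$ on $S$ tends to $1$ in $L^1(\mu^j_t)$. Hence $\mu^j_t(\Omega_j\cap B_2)\to0$, contradicting \eqref{eq:lower}.
\end{proof}

We can now describe the limits whose interface is flat.

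\begin{lemma}\label{lem:flat}
Let $\mu^j\to\mu$ be flattening. Let $D$ be a convex open set which meets the edge, and let $J$ be an open interval. Suppose that $\M(\mu)\subset P_\gamma\times J$ in $D\times J$, with $\gamma\in(0,\pi)$. Then $H=0$ there, and for a.e.\ $t\in J$ we have in $D$
\begin{equation}\label{eq:flat}
\mu_t=m\,\Hn\res P_\gamma+w^-\Hn\res\Gamma^-+w^+\Hn\res\Gamma^+,\qquad m\cos\gamma=w^--w^+,
\end{equation}
with an integer $m=m(t)\ge0$ and constants $w^\pm=w^\pm(t)\ge0$.

Suppose in addition that $m+w^-+w^+\le2c<2$ for a.e.\ $t$. Then $w^\pm\in\{0,a\}$, and the sets $\M_j$ accumulate in $D\times J$ only on $P_\gamma\times J$. If $w^-$ (or $w^+$) is identically $a$, then on each compact subset of the corresponding half-wall in $D\times J$ the flow $\mu^j$ is wet at a.e.\ time, for large $j$. If it is identically $0$, the same holds with ``dry''.
\end{lemma}

\begin{proof}
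Normal variations of a varifold contained in a plane vanish, so $H=0$ by (I1). The edge carries no mass, and the constancy theorem gives the form of $\mu_t$. Testing \eqref{eq:fv} with multiples of $e_n$ gives the balance condition.

The balance condition implies $w^\pm\le(m+w^-+w^+)/2$. Under the additional hypothesis, therefore, $\Theta\le c$ at all wall points. The claim on $\M_j$ follows from Proposition \ref{prop:collapse} and (I3). Lemma \ref{lem:wet} now applies to $\mu^j$ on compact subsets of $\Gamma^\pm\times J$, and it gives $w^\pm\in\{0,a\}$. For the last claim, use the convergence at two times close to the ends of $J$, and the monotonicity in Lemma \ref{lem:wet} in between.
\end{proof}

We call \emph{half-plane cone} a measure of the form \eqref{eq:flat} with $m=1$ and $w^\pm\in\{0,a\}$, or its image under a linear isometry fixing $e_{n+1}$. There are three kinds:
\begin{itemize}
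\item copies of the Young cone, with density $(1+a)/2$;
\item an orthogonal half-plane on a dry wall, with density $1/2$;
\item an orthogonal half-plane on a wet wall, with density $1/2+a$.
\end{itemize}

\section{Shrinkers with no contact on half of the wall}\label{sec:wedge}

The next proof uses a rotation field, as Allard does for cones in a wedge \cite{All75}; compare also the wedge theorem in \cite{Whi21}.

\begin{proposition}\label{prop:wedge}
Let $\mu^j\to\mu$ be flattening in $\R^{n+1}\times\R$. Suppose that $\mu$ is a shrinker about the origin with $\mathcal E(\mu)<1$, and that the origin is a limit of points of $\M_j$. Suppose also that each compact subset of $\Gamma^-\times(-\infty,0)$ contains no contact point of $\mu^j$ for large $j$. Then, for $t<0$, $\mu_t$ is a fixed half-plane cone with edge $\{x_n=x_{n+1}=0\}$. The same holds with $\Gamma^+$ in place of $\Gamma^-$.
\end{proposition}

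\begin{proof}
Write $(x_n,x_{n+1})=(\varrho\cos\gamma,\varrho\sin\gamma)$ with $-\pi/2<\gamma<3\pi/2$, and let
\[
K=x_ne_{n+1}-x_{n+1}e_n=\varrho^2\nabla\gamma .
\]
Let $f$ be smooth, bounded and non-decreasing, with $f=0$ on $(-\infty,\delta]$ for some $\delta>0$. Let $\chi\ge0$ be a cut-off function compactly supported in $\{\varrho>0,\ t<0\}$, and put $X=\chi f(\gamma)\rho_0K$.

For large $j$ the support of $X$ contains no contact point. We may therefore cut $X$ off near the wall without changing it near $\M_j$, and obtain $\iint_{\Omega_j}(\dive_SX+H_j\cdot X)\,d\mu^j_t\,dt=0$. Since $\dive_SK=0$ and $K\cdot x=0$,
\[
\dive_SX-\frac{x^\perp\cdot X}{2|t|}=\chi\rho_0f'(\gamma)\frac{|\Pi_SK|^2}{\varrho^2}+f(\gamma)\rho_0\,\Pi_SK\cdot\nabla\chi .
\]
The first term on the right is non-negative. Using \eqref{eq:shr} and letting $j\to\infty$, we find
\[
\iint_{\R^{n+1}_+}\chi\rho_0f'(\gamma)\frac{|\Pi_SK|^2}{\varrho^2}\,d\mu_t\,dt\le\|f\|_\infty\iint\rho_0\,\varrho\,|\nabla\chi|\,d\mu_t\,dt .
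\]
We remove the spatial cut-off in such a way that $\varrho|\nabla\chi|$ stays bounded and tends to zero pointwise. As $f$ is arbitrary, $\Pi_SK=0$ a.e.\ in $\R^{n+1}_+$.

Thus $S=K^\perp$, so $x^\perp=0$ and $H=0$. Test the first variation with $\xi e_i$ for $i\le n-1$, and with $\xi\nabla\varrho$, where $\xi\in C^1_c(\R^{n+1}_+)$. This shows that, in the coordinates $(x',\varrho,\gamma)$, the measure $\mu_t\res\R^{n+1}_+$ is the product of Lebesgue measure in $(x',\varrho)$ with a measure in $\gamma$. By integrality the latter is a sum of unit atoms. Each atom contributes $1/2$ to the Gaussian integral, so there is at most one. By self-similarity it does not depend on $t$, and by Proposition \ref{prop:collapse} it is present. Lemma \ref{lem:flat} completes the proof.
\end{proof}

\begin{corollary}\label{cor:touch}
Let $\mu$ be a capillary Brakke flow. In a chart of the wall, let $T=\overline B_l(z_0)\times[s-\sigma,s+\sigma]$ be a cylinder on which $\Theta<1$. Suppose that the axis $\{z_0\}\times[s-\sigma,s+\sigma]$ contains no contact point, and that $\overline B_l(z_0)\times\{s\}$ contains one. Then $T$ contains a contact point $q$ whose tangent flows are half-plane cones for $t<0$. If the axis is wet at a.e.\ time, then $\Theta\ge(1+\beta)/2$ at $q$.
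\end{corollary}

\begin{proof}
Let $\lambda\le l$ be the least positive number for which the ellipsoid
\[
\{\lambda^{-2}|z-z_0|^2+\sigma^{-2}(t-s)^2\le1\}
\]
contains a contact point $q$. Its interior contains none, and $q$ is not on the axis. The parabolic rescalings of the ellipsoid about $q$ therefore converge to a static half-wall, and Proposition \ref{prop:wedge} applies. If the axis is wet, then so is the interior of the ellipsoid, by Lemma \ref{lem:wet}. In this case one of $w^\pm$ equals $\beta$.
\end{proof}

\section{Contact points of full density}\label{sec:full}

We say that a contact point $q=(y,s)$ is \emph{full} if $\Theta(\mu,q)\ge(1+\beta(y))/2$. By upper semicontinuity, the full points form a closed set.

\begin{lemma}\label{lem:dense}
If a flattening sequence converges to the static Young cone near a space-time point of its edge, then that point is a limit of full points of $\mu^j$.
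\end{lemma}

\begin{proof}
We may assume that the point is the origin. Fix a small $\sigma>0$. By Lemma \ref{lem:flat}, for large $j$ the wall segments $\{\pm\sigma e_n\}\times[-\sigma,\sigma]$ miss $\M_j$. At a.e.\ time one of them is wet and the other is dry. By Lemma \ref{lem:wet} there is a contact point between them at a.e.\ time, and hence at time $0$, since $\M_j$ is closed. By Proposition \ref{prop:cpt}(b), $\Theta(\mu^j,\cdot)<1$ near the origin. Corollary \ref{cor:touch}, applied to the wet segment with $l=2\sigma$, gives a full point. Now let $\sigma\to0$.
\end{proof}

\begin{proposition}\label{prop:full}
Let $\mu^j$ be a flattening sequence which converges to the static Young cone $Y_a$ near the origin, and suppose that the origin is a contact point of each $\mu^j$. Assume that $\M_j\subset\{f_j\le0\}$ in a fixed neighborhood of the origin, where $f_j(0)=0$ and $f_j\to x_n-x_{n+1}\cot\theta$ in $C^1$ in space-time. Then the origin is full for all large $j$.
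\end{proposition}

\begin{proof}
Say that $r$ is \emph{good} for $\mu^j$ if there is a full point $(y,s)$ with $|y|\le r$ and $r^2\le s\le2r^2$. By Lemma \ref{lem:dense}, each sufficiently small dyadic $r$ is good for large $j$. If the origin is not full, then no sufficiently small $r$ is good. So, if the statement fails, along a subsequence there are $r_j\to0$ such that $r_j$ is good and $r_j/2$ is not.

Rescale by $r_j$ about the origin and let $\tilde\mu$ be a limit. The full points at scale $r_j$ converge to some $q=(y,s)$ with $1\le s\le2$. By Proposition \ref{prop:cpt}(b),(c),
\[
\mathcal E(\tilde\mu)\le\frac{1+a}2\le\Theta(\tilde\mu,q),
\]
so $\tilde\mu$ is a shrinker about $q$. Its track lies in the wedge $F=\{x_{n+1}\ge0,\ x_n\le x_{n+1}\cot\theta\}$. If $(x,t)$ belongs to the track and $t<s$, self-similarity gives $y+\lambda(x-y)\in F$ for all $\lambda>0$. Hence $x\in y+F$.

By Proposition \ref{prop:collapse}, the contact points of the rescaled flows do not accumulate on $(y+\Gamma^+)\times(-\infty,s)$. By Proposition \ref{prop:wedge}, for $t<s$ the limit is a half-plane cone translated by $y$. Its density is $(1+a)/2$, so it is a copy of the Young cone. By Proposition \ref{prop:collapse} again, its edge passes through $0$.

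Lemma \ref{lem:dense} now shows that $(0,3/8)$ is a limit of full points of the rescaled flows. Thus $r_j/2$ is good for large $j$, a contradiction.
\end{proof}

\section{Regularity of the flow}\label{sec:reg}

We prove Theorem \ref{thm:main}. Let $\mu^j$ satisfy its hypotheses with $\e=\e_j\to0$, and let $a=\cos\theta$. It suffices to show that the conclusion holds for large $j$ along a subsequence.

\subsection{Convergence to the Young cone}
The sequence is flattening in $B_1\times(-2,2)$. Let $\mu$ be a limit. By (iii) it has the form \eqref{eq:flat} with $\gamma=\theta$. Apply \eqref{eq:brakke} to $\mu$, with radial test functions increasing to $\mathbf 1_{B_1}$. Together with (i), this gives $m+w^-+w^+\le2(1-\eta)$ for a.e.\ $t>-1$. Test functions supported in $\R^{n+1}_+$, together with (ii), give $m\ge1$ for a.e.\ $t<1$. By Lemma \ref{lem:flat} it follows that $m=1$, $w^-=a$ and $w^+=0$. That is, $\mu_t=Y_a$ for $|t|<1$.

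From now on $y=(y',y_n)\in\R^n$ and $\zeta\in\R$ denote the coordinates defined by
\begin{equation}\label{eq:coord}
x=\big(y',\ \zeta+y_n\cos\theta,\ y_n\sin\theta+\psi(y',\zeta+y_n\cos\theta)\big).
\end{equation}
In these coordinates $\Omega=\{y_n>0\}$, and $P_\theta=\{\zeta=0,\ y_n\ge0\}$ when $\psi=0$. We work in the region $|y|\le3/4$, $|\zeta|\le1/8$, $|t|\le3/4$. By Lemma \ref{lem:flat}, in this region and for large $j$:
\begin{equation}\label{eq:start}
\sup_{\M_j}|\zeta|\to0;\qquad\text{at a.e.\ time the wall is wet on }\{\zeta\le-\tfrac1{16}\}\text{ and dry on }\{\zeta\ge\tfrac1{16}\}.
\end{equation}

For a graph $\zeta=u(y,t)$ with small gradient, bounding the droplet $\{\zeta<u\}$, mean curvature flow and Young's law take the form
\begin{equation}\label{eq:pde}
\begin{aligned}
\de_tu&=F_j[u]:=a_j^{ik}(y,u,\nabla u)\,\de_{ik}u+f_j(y,u,\nabla u)&&\text{in }\{y_n>0\},\\
\de_nu&=g_j[u]:=g_j(y',u,\nabla'u)&&\text{on }\{y_n=0\}.
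\end{aligned}
\end{equation}
Moreover, $\de_nu-g_j[u]$ has the sign of $\nu\cdot N-\beta_j$. Indeed, for a flat wall $\nu$ is proportional to $(-\nabla'u,1,-(\cos\theta+\de_nu)/\sin\theta)$, so that $\nu\cdot N$ is strictly increasing in $\de_nu$; the general case follows from the implicit function theorem. As $j\to\infty$ we have, in $C^2$,
\begin{equation}\label{eq:coeff}
a_j^{ik}\to a^{ik}(\nabla u)\ \text{ with }a^{ik}(0)=\delta^{ik},\qquad f_j\to0,\qquad g_j\to\cos\theta\big(\sqrt{1+|\nabla'u|^2}-1\big).
\end{equation}

\subsection{Improvement of flatness}
Fix $z_0=(y_0,t_0)$ with $y_0\in\{y_n=0\}$ and $|y_0|,|t_0|\le2/3$. Let
\[
D_r=\{|y-y_0|<r,\ y_n\ge0,\ |t-t_0|<r^2\},\qquad
D_r'=\{|y-y_0-\tfrac r2e_n|<\tfrac r4,\ |t-t_0|<\tfrac{r^2}{16}\}.
\]
By \emph{polynomial} we mean a quadratic polynomial in $y-y_0$ plus a multiple of $t-t_0$. We write $\|p\|$ for the largest modulus of its coefficients. We call $p$ \emph{adapted} if, at $z_0$,
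\[
\de_tp=F_j[p],\qquad\de_np=g_j[p],\qquad\nabla'(\de_np-g_j[p])=0 .
\]
These equations determine, in turn, $\de_np$, $\nabla'\de_np$ and $\de_tp$ at $z_0$ from the other coefficients. If $p$ is adapted and $\|p\|$ is small, then
\begin{equation}\label{eq:adapt}
|\de_tp-F_j[p]|\le Cr\ \text{ in }D_r,\qquad|\de_np-g_j[p]|\le Cr^2\ \text{ on }D_r\cap\{y_n=0\}.
\end{equation}

\begin{proposition}\label{prop:improve}
There are $\lambda\in(0,1/2)$, $C_0$ and $\delta>0$, independent of $z_0$, with the following property. Let $j\ge1/\delta$ and $r\le\delta$. Let $p$ be adapted with $\|p\|\le\delta$, and suppose that $|\zeta-p|\le r^{2+\alpha}$ on the part of $\M_j$ over $D_r$. Then:
\begin{enumerate}[label=(\alph*)]
\item Over $D'_r$ the flow is the graph of a smooth function $u$, with multiplicity one. After rescaling $D'_r$ to unit size, $r^{-2-\alpha}(u-p)$ has $C^{2,\alpha}$ norm at most $C_0$.
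\item There is an adapted $\tilde p$ such that $|\tilde p-p|\le C_0r^{2+\alpha}$ in $D_r$, and $|\zeta-\tilde p|\le(\lambda r)^{2+\alpha}$ on the part of $\M_j$ over $D_{\lambda r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants $\lambda$ and $C_0$ will depend only on $n$ and $\alpha$. Consider a sequence of data satisfying the hypotheses, with $j\to\infty$, $r\to0$ and $\|p\|\to0$. We show that (a) and (b) hold along a subsequence. Set
\[
\mathcal G_j=\Big\{\Big(\frac{y-y_0}r,\frac{t-t_0}{r^2},\frac{\zeta-p(y,t)}{r^{2+\alpha}}\Big):(y,\zeta,t)\in\M_j,\ (y,t)\in D_r\Big\}\subset D\times[-1,1],
\]
where $D=\{|y|<1,\ y_n\ge0,\ |t|<1\}$.

\step{1}{the interior}
Rescale $\mu^j$ by $r$ about the wall point with coordinates $(y_0,p(z_0),t_0)$. Over $D$, the tracks lie within $o(1)$ of $P_\theta$. By \eqref{eq:start} and Lemma \ref{lem:wet}, the wall over $D_r$ is wet where $\zeta<p-r^{2+\alpha}$ and dry where $\zeta>p+r^{2+\alpha}$. So the limit has the form \eqref{eq:flat} with $w^-=a$ and $w^+=0$, and the balance condition forces $m=1$. Thus the rescaled flows converge to $Y_a$ over $D$.

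By (I5), over compact subsets of $D\cap\{y_n>0\}$ the set $\mathcal G_j$ is eventually the graph of a smooth function $v_j$. Subtract the equation for $p$ from \eqref{eq:pde} and use \eqref{eq:adapt}. This gives
\[
\de_tv_j-\tilde a_j^{ik}\de_{ik}v_j=c_j^k\de_kv_j+c_jv_j+e_j ,
\]
where, locally in $C^{\alpha}$, $\tilde a_j^{ik}\to\delta^{ik}$ and $c_j^k,c_j,e_j=O(r^{1-\alpha})$. Since $|v_j|\le1$, the interior Schauder estimates give (a). They also give locally uniform convergence of a subsequence in $\{y_n>0\}$.

For $z\in D$, let $v^*(z)$ and $v_*(z)$ be the largest and the smallest $h$ such that $(z,h)$ is an accumulation point of the sets $\mathcal G_j$. These functions are respectively upper and lower semicontinuous, and they agree for $y_n>0$.

\step{2}{viscosity inequalities}
We claim that, if $\xi$ is smooth and $v^*-\xi$ has a local maximum at $z\in D$, then
\begin{equation}\label{eq:visc}
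\de_t\xi(z)\le\Delta\xi(z),\qquad\text{or else}\qquad z\in\{y_n=0\}\ \text{ and }\ \de_n\xi(z)\ge0 .
\end{equation}
We may assume that the maximum is strict. Then there are bounded constants $h_j$ such that the graph of
\[
\Phi_j=p+r^{2+\alpha}\Big(h_j+\xi\Big(\frac{y-y_0}r,\frac{t-t_0}{r^2}\Big)\Big)
\]
touches $\M_j$ at a point $q_j$ whose rescaled base point tends to $z$. Moreover $\M_j\subset\{\zeta\le\Phi_j\}$ over a fixed rescaled neighborhood of $z$. By \eqref{eq:coeff} and \eqref{eq:adapt}, at $q_j$ we have
\begin{equation}\label{eq:expand}
\de_t\Phi_j-F_j[\Phi_j]=r^\alpha\big(\de_t\xi-\Delta\xi+o(1)\big),\qquad
\de_n\Phi_j-g_j[\Phi_j]=r^{1+\alpha}\big(\de_n\xi+o(1)\big),
\end{equation}
the second identity being meant for $q_j$ on the wall. If infinitely many $q_j$ are off the wall, (I4) applied to $\zeta-\Phi_j$ gives the first alternative in \eqref{eq:visc}.

Suppose instead that the $q_j$ are contact points. By Step 1 and Proposition \ref{prop:cpt}(b), $\Theta(\mu^j,q_j)<1$ for large $j$. Proposition \ref{prop:full} applies to the rescalings by $r$ about $q_j$, with the functions $(\zeta-\Phi_j)/r$. It shows that $q_j$ is full for large $j$.

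Fix such a $j$ and take a tangent flow at $q_j$. Rotate it so that the graph of $\Phi_j$ blows up to $P_{\gamma_0}$ and the side $\{\zeta>\Phi_j\}$ of the wall blows up to $\Gamma^+$. Then $\cos\gamma_0$ is the value of $\nu\cdot N$ for this graph at $q_j$. By Proposition \ref{prop:wedge}, for $t<0$ the tangent flow has the form \eqref{eq:flat} with $m=1$, and the inclusion $\M_j\subset\{\zeta\le\Phi_j\}$ gives $\gamma\ge\gamma_0$. By \eqref{eq:start} and Lemma \ref{lem:wet}, the side $\{\zeta>\Phi_j\}$ is dry, so $w^+=0$. Since $q_j$ is full, $w^-=\beta_j$. Therefore
\[
\cos\gamma_0\ge\cos\gamma=\beta_j\qquad\text{at }q_j .
\]
This means $\de_n\Phi_j\ge g_j[\Phi_j]$, and \eqref{eq:expand} gives the second alternative.

The function $v_*$ satisfies \eqref{eq:visc} at local minima, with both inequalities reversed. The proof is the same, except that the boundary case needs neither fullness nor \eqref{eq:start}. Indeed we now have $\gamma\le\gamma_0$, and so $\cos\gamma_0\le\cos\gamma=w^--w^+\le\beta_j$.

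\step{3}{uniform convergence}
Extend $v^*$ and $v_*$ evenly across $\{y_n=0\}$. Then $v^*$ is a viscosity subsolution of the heat equation. To check this at a point of $\{y_n=0\}$, it is enough to consider test functions $\xi$ which are even in $y_n$ and touch strictly. Apply \eqref{eq:visc} to $\xi-\sigma y_n$ with $\sigma>0$, for which the second alternative is impossible, and let $\sigma\to0$. In the same way, $v_*$ is a supersolution.

Bounded viscosity subsolutions of the heat equation are distributional subsolutions and satisfy the mean value inequality on heat balls. Since $v^*=v_*$ a.e., both agree a.e.\ with a smooth even caloric function $v$, and $v^*\le v\le v_*$ everywhere. Thus $v^*=v_*=v$. In other words, over compact subsets of $D$, including its flat boundary, $\mathcal G_j$ converges uniformly to the graph of $v$.

\step{4}{the new polynomial}
Let $\ell$ be the Taylor polynomial of $v$ at the origin, of parabolic degree two. Since $|v|\le1$, we have $\|\ell\|\le C(n)$, and $|v-\ell|\le C(n)\lambda^3$ on the cylinder of radius $\lambda$. Also $\de_t\ell=\Delta\ell$, and $\de_n\ell=0$ on $\{y_n=0\}$. Fix $\lambda$ with $C(n)\lambda^3\le\lambda^{2+\alpha}/2$.

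By \eqref{eq:coeff} and $\|p\|\to0$, the polynomial $p+r^{2+\alpha}\ell\big((y-y_0)/r,(t-t_0)/r^2\big)$ satisfies the three equations defining adapted polynomials with errors $o(r^\alpha)$, $o(r^{1+\alpha})$ and $o(r^\alpha)$ respectively. Correcting the coefficients $\de_np$, $\nabla'\de_np$ and $\de_tp$ changes it by $o(r^{2+\alpha})$ in $D_r$. The resulting adapted polynomial $\tilde p$ satisfies (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix a small $r_0\le\delta$.Let $p$ be the adapted polynomial at $z_0$ whose free coefficients vanish. By \eqref{eq:coeff}, $\|p\|\to0$ uniformly in $z_0$. By \eqref{eq:start}, for large $j$ the hypotheses of Proposition \ref{prop:improve} hold for every $z_0$ and every $r\in[\lambda r_0,r_0]$. We iterate (b). The coefficients change in total by at most $C\sum_k(\lambda^kr_0)^\alpha$, which is less than $\delta/2$ if $r_0$ is small. So the iteration never stops. For every $z_0$ and every $r\le r_0$ we obtain an adapted $p$ such that (a) holds and
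\begin{equation}\label{eq:camp}
|\zeta-p|\le r^{2+\alpha}\quad\text{on the part of $\M_j$ over }D_r .
\end{equation}

Consider the region $|y|,|t|\le3/5$. By (a) near the wall, and by (I5) elsewhere, the flow is there a smooth graph $\zeta=u_j$ of multiplicity one over $\{y_n>0\}$. By \eqref{eq:camp}, $u_j$ extends continuously to $\{y_n=0\}$ and its graph is all of $\M_j$. Together, (a), \eqref{eq:camp} and (I5) show that $u_j$ is within $Cr^{2+\alpha}$ of a polynomial on every cylinder of radius $r$, with $C$ independent of $j$. By Campanato's criterion, $u_j$ is bounded in $C^{2,\alpha}$ up to the boundary. Since $u_j\to0$ uniformly and the argument works for every exponent in $(0,1)$, interpolation gives $u_j\to0$ in $C^{2,\alpha}$.

The Taylor polynomials of $u_j$ at boundary points are limits of adapted polynomials. Hence $u_j$ solves \eqref{eq:pde} classically. It is then smooth, by difference quotients and the Schauder estimates for oblique problems \cite{Lie}. Finally, by \eqref{eq:start} and Lemma \ref{lem:wet}, the wall is wet on $\{\zeta<u_j\}$ and dry on $\{\zeta>u_j\}$. This identifies $\mu^j_t$ for a.e.\ $t$, and therefore for every $t$. \qed

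\section{Size of the singular set}\label{sec:sing}

Theorem \ref{thm:main} and Lemma \ref{lem:flat} have the following consequence. If a flattening sequence converges to a static Young cone near a point of its edge, then for large $j$ a fixed neighborhood of that point contains contact points of $\mu^j$, and all of them are regular.

\begin{proof}[Proof of Theorem \ref{thm:partial}]
The regular points are relatively open by definition. Let $\mathcal S$ be the set of the other points of $\mathcal C$. Let $\tilde\mu$ be a tangent flow at a point $q\in\mathcal C$, and let $\mu^j$ be the corresponding rescalings. By Proposition \ref{prop:collapse}, $\tilde\mu_t\res\R^{n+1}_+\neq0$ for $t<0$.

\step{1}{parity}
Suppose that $\tilde\mu_t$ is a half-plane cone for $t<0$. Take a thin tube around a circle which links the edge. Apply (I5) and Lemma \ref{lem:flat}. For large $j$ and a.e.\ $t$ near $-1$, the varifold $V^j_t+W^j_t$ consists, in the tube, of one cross-section coming from the half-plane and one for each wet side. The indicator function of the droplet jumps exactly across these sections, so their number is even. Hence the cone is a Young cone. For the same reason, a static $\tilde\mu$ cannot have in $\R^{n+1}_+$ a junction of three half-planes of multiplicity one.

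\step{2}{static cones}
Suppose that, for $t<0$, $\tilde\mu$ is static and invariant under translations along a subspace of the wall of dimension at least $n-2$. We claim that it is a Young cone.

If $n=1$, its interior part is a union of rays, each contributing $1/2$ to the density. So there is exactly one ray.

If $n\ge2$, the interior part is the product of $\R^{n-2}$ with the cone over a stationary integral $1$-varifold in an open hemisphere of $\mathbb S^2$. This link is a locally finite geodesic net \cite{AA}. The sum of $\tilde\mu_t$ and its mirror image in the wall is a stationary cone of density $2\Theta(\mu,q)<2$. Hence the arcs of the net have multiplicity one, and its only possible vertices are triple junctions. These are excluded by Step 1. So the link is a union of great half-circles, each contributing $1/2$, and there is exactly one.

In both cases the claim follows from Lemma \ref{lem:flat} and Step 1.

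\step{3}{dimension}
Let $Z$ be the set of accumulation points of sequences $q_j$, where $q_j$ is a non-regular contact point of $\mu^j$ and $\liminf\Theta(\mu^j,q_j)\ge\Theta(\mu,q)$. Let $L$ be the span of the spatial components of the points of $Z$. We claim that, if $q\in\mathcal S$, then
\begin{equation}\label{eq:dich}
Z\subset L\times\{0\}\ \text{ and }\ \dim L\le n-1,\qquad\text{or}\qquad\dim L\le n-3 .
\end{equation}

By Proposition \ref{prop:cpt}(b), $\tilde\mu$ is a shrinker about each $(x,s)\in Z$. Compose the dilations about $0$ and about $(x,s)$. At sufficiently negative times, $\tilde\mu$ is then invariant under translation by $((1-\kappa)x,(1-\kappa^2)s)$ for all $\kappa$ near $1$. Adding the translations for $\kappa=1\pm\sigma$ gives invariance under $(0,-2\sigma^2s)$. Consequently $\tilde\mu$ is invariant along $L$ for $t<0$, and if $s\ne0$ it is static for $t<\max\{0,s\}$.

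If $\dim L=n$, the interior part consists of planes parallel to the wall. This is incompatible with $H=-x^\perp/2|t|$. Suppose next that $\dim L\ge n-2$ and that some $(x,s)\in Z$ has $s\neq0$. By Step 2, $\tilde\mu$ is a Young cone for $t<\max\{0,s\}$. The earlier of the two points $(0,0)$ and $(x,s)$ lies on its edge and is a limit of non-regular contact points. This contradicts the observation at the beginning of the section, and proves \eqref{eq:dich}.

In both cases of \eqref{eq:dich}, the part of $Z$ in the unit parabolic ball is covered by $C(n)\sigma^{1-n}$ parabolic balls of radius $\sigma/4$. Fix $\sigma\in(0,1/2)$. By compactness, each $q\in\mathcal S$ has a number $\delta>0$ such that, for $r<\delta$, the set
\[
\{q'\in\mathcal S:\ \dist(q',q)\le r,\ \Theta(\mu,q')\ge\Theta(\mu,q)-\delta\}
\]
is covered by $C(n)\sigma^{1-n}$ sets of parabolic diameter $\sigma r$. Split $\mathcal S$ into countably many pieces, on each of which the same $\delta$ works and $\Theta$ oscillates by less than $\delta$. Iterating the covering shows that each piece has dimension at most $n-1+\log C(n)/|\log\sigma|$. Letting $\sigma\to0$ gives $\dim\mathcal S\le n-1$.

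\step{4}{density}
Suppose that all contact points near some $q\in\mathcal C$ belong to $\mathcal S$. By Step 3, the time slice of the wall through $q$ contains points arbitrarily close to $q$ which are not contact points. Corollary \ref{cor:touch} then gives a contact point $q'$ close to $q$ whose tangent flows are half-plane cones for $t<0$. They are Young cones by Step 1. So there are regular contact points arbitrarily close to $q'$, a contradiction.
\end{proof}

\appendix
\section{Proofs of Lemma \ref{lem:const} and of the results of Section \ref{sec:mono}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:const}]
By the Hahn--Banach theorem, $\nabla u_j=\dive M_j+b_j$ for measures $M_j$ and $b_j$ with $|M_j|(B)\to0$ and $|b_j|(B)\le C$. Fix a cut-off function $\chi\ge0$ and put $\tilde u_j=\chi(u_j-w\Ln)$. Then $\nabla\tilde u_j=\dive(\chi M_j)+\tilde b_j$, where the measures $\tilde b_j$ are bounded, have a common compact support and tend weakly to $0$. With $k(z)=z/(n\omega_n|z|^n)$ we have
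\[
\tilde u_j=k*\dive(\chi M_j)+k*\tilde b_j .
\]
The last term tends to $0$ in $L^1_{\rm loc}$, because $k\in L^1_{\rm loc}$. Mollify the identity, apply the weak $(1,1)$ Calder\'on--Zygmund estimate to the first term, and remove the mollification. We find that the density of the absolutely continuous part of $\tilde u_j$ tends to $0$ in measure. The negative part of $\tilde u_j$ is at most $w\chi\Ln$, so its mass tends to $0$. Since $\tilde u_j(B)\to0$, so does the mass of the positive part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Add \eqref{eq:fv} with $X=\nabla\varphi$ to \eqref{eq:brakke}, and use $H\perp S$. This gives
\begin{equation}\label{eq:huisken}
\Big[\int\varphi\,d\mu_t\Big]_{t_1}^{t_2}+\iint\varphi\Big|H-\frac{(\nabla\varphi)^\perp}\varphi\Big|^2
\le\iint\Big(\de_t\varphi+\dive_S\nabla\varphi+\frac{|(\nabla\varphi)^\perp|^2}\varphi+b\cdot\nabla\varphi\Big),
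\end{equation}
where the double integrals are taken with respect to $\mu_t\,dt$ on $(t_1,t_2)$. The gradient of $r_y^2$ is tangential, so the integrand of $G_q$ is admissible. The function
\[
r_y^2-|x-y|^2=-2d\,(\mathsf p-y)\cdot\nabla d
\]
is bounded in $C^3$ and is $O(|x-y|^3)$. Writing $r=r_y$, we deduce that $D^2(r^2/2)=\mathrm{Id}+O(r)$ and $|\nabla(r^2/2)|^2=r^2+O(r^3)$. The integrand on the right of \eqref{eq:huisken} is therefore at most
\[
C\Big(\frac r\tau+\frac{r^3}{\tau^2}\Big)\varphi+C\le C\tau^{-3/4}\varphi+C .
\]
For the last inequality, treat the cases $r\le\tau^{5/12}$ and $r>\tau^{5/12}$ separately. Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cpt}]
The normal coordinates of $\de\Omega_j$ converge to the identity in $C^3_{\rm loc}$. We use them to transplant admissible functions and tangential fields from the half-space to $\Omega_j$. By \eqref{eq:brakke} and Young's inequality, $H_j$ is locally bounded in $L^2(\mu^j_t\,dt)$, and $\int\varphi\,d\mu^j_t-C_\varphi t$ is locally non-increasing. Helly's theorem gives a subsequence which converges at every time. In $\R^{n+1}_+$ we apply (I2). The density bound on the wall follows from Proposition \ref{prop:mono}.

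Let $\mathbf V$ be a limit of the varifolds, regarded as measures in $(x,S,t)$. Test \eqref{eq:fv} with $\xi\,d_j\,\chi(d_j/\sigma)\nabla d_j$, where $\xi,\chi$ are cut-off functions and $\chi=1$ near $0$. Letting $j\to\infty$ and then $\sigma\to0$ gives
\[
\int_{\{x_{n+1}=0\}}\xi\,|\Pi_Se_{n+1}|^2\,d\mathbf V=0 .
\]
So on the wall $\mathbf V$ charges only the horizontal plane, and $\mathbf V$ is the varifold of $\mu_t\,dt$. If $X$ is tangential and $X_j$ are its transplants, then $|H_j\cdot X_j|\le|H_j||X_j^\perp|$. Hence
\[
\lim_{\sigma\to0}\limsup_{j\to\infty}\iint_{\{d_j\le\sigma\}}|H_j\cdot X_j|\,d\mu^j_t\,dt=0 .
\]
Thus \eqref{eq:fv} passes to the limit with $H=0$ on the wall, and so does \eqref{eq:brakke}, by lower semicontinuity of the quadratic term. The proof of Proposition \ref{prop:mono} used only these two relations and $H\perp S$. This proves (a).

Let $q_j=(y_j,s_j)\to q=(y,s)$. For fixed $t<s$ we have $G^j_{q_j}(t)\to G_q(t)$. By monotonicity, $\limsup_jG^j_{q_j}(s_j-\tau_j)\le\Theta(\mu,q)$ whenever $\tau_j\downarrow0$. This gives (b). It also gives (c), because a bounded sequence of centers for the rescaled flows corresponds to wall points converging to $q$.
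\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shr}]
Apply \eqref{eq:huisken} to $\mu^j$, with the transplant of $\chi(|x|/R)^2\rho_0$. Let $j\to\infty$ and then $R\to\infty$. The errors due to the cut-off vanish because $\mu_t(B_R)\le CR^n$, and we obtain \eqref{eq:shr}. In particular $H=-x^\perp/2|t|$.

Now take $\varphi=|t|^{-n/2}\xi(x/\sqrt{|t|})$ with $\xi$ admissible. The integrand on the right of \eqref{eq:brakke} equals $\dive_SX+H\cdot X$ for the tangential field $X=\varphi x/2|t|$, so its integral vanishes. Hence the measures $E\mapsto|t|^{-n/2}\mu_t(\sqrt{|t|}E)$ are non-increasing in $t$. They all have the same Gaussian integral, so they coincide.
\end{proof}

\end{document}
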